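\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\B}[1]{(\mathrm{B}_{#1})}
\newcommand{\Sp}[1]{(\mathrm{P}_{#1})}
\newcommand{\Ns}{(\mathrm{N})}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title[Torsion over the Compositum of All Quartic Fields]{Torsion Subgroups of Rational Elliptic Curves over the Compositum of All Quartic Fields}
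\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be the compositum of all number fields of degree $4$. We classify the torsion subgroups $E(F)_{\tors}$ of elliptic curves $E/\Q$ and show that exactly $29$ groups occur.
\end{abstract}

\maketitle

\section{Introduction}

By the Mordell--Weil theorem, an elliptic curve over a number field has finitely many rational torsion points, and it is a basic problem to decide which finite groups they can form. Over $\Q$ the answer is due to Mazur \cite{Mazur77}. The groups are
\[
\Z/m\Z \quad (1\le m\le 10,\ m=12), \qquad \Z/2\Z\oplus\Z/2m\Z \quad (1\le m\le 4).
\]
Over quadratic fields the answer is due to Kamienny \cite{Kamienny} and to Kenku and Momose \cite{KM}.

The same question can be asked for a curve $E/\Q$ over an infinite extension. Write $\Q(d^\infty)$ for the compositum of all number fields of degree $d$. Laska and Lorenz \cite{LL} and Fujita \cite{Fujita} found the $20$ possibilities for $E(\Q(2^\infty))_{\tors}$. Daniels, Lozano-Robledo, Najman and Sutherland \cite{DLNS} proved that there are finitely many possibilities for each $d$, and found the $20$ that occur for $d=3$.

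For $d=4$, as far as we know, only proper subfields have been treated. Daniels \cite{Daniels} found $24$ groups over the subfield attached to the dihedral group $D_4$ of order $8$. Daniels, Derickx and Hatley \cite{DDH} found $26$ groups over the subfield attached to $A_4$.

We settle the case $d=4$. Let $F=\Q(4^\infty)$. We prove (see Theorem \ref{main}) that the groups $E(F)_{\tors}$ for $E/\Q$ are exactly the following:
\begin{align*}
&\Z/4\Z\oplus\Z/4N\Z && (N=1,2,4,5,7,8,13,37)\\
&\Z/8\Z\oplus\Z/8N\Z && (N=1,2,4,5,7)\\
&\Z/12\Z\oplus\Z/12N\Z && (N=1,2,3,5,7)\\
&\Z/36\Z\oplus\Z/36N\Z && (N=1,2,5)\\
&\Z/N\Z\oplus\Z/N\Z && (N=16,20,24,28,56,72,504)
\end{align*}
and $\Z/168\Z\oplus\Z/504\Z$.

As in \cite{DLNS,Daniels,DDH}, we translate the existence of torsion points into conditions on Galois images, and then decide which conditions can hold together. The group theory is in \S\ref{field}. In \S\ref{curves} we find the rational points on the modular curves that arise. The main cases are three curves of level $21$ and the genus $3$ curve $X_{\mathrm{ns}}^+(4)\times_{X(1)}X_0(13)$. We describe the odd torsion in \S\ref{odd} and the $2$-power torsion in \S\ref{even}. Curves with complex multiplication are treated in \S\ref{cm}, and the classification is completed in \S\ref{result}.

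\section{Background}

Throughout, $E$ is an elliptic curve over $\Q$ with invariant $j$ and discriminant $\Delta$. We put $T=E(F)_{\tors}$ and write $T_p$ for its $p$-primary part. We abbreviate $\Z/n\Z$ to $[n]$ and $\Z/m\Z\oplus\Z/n\Z$ to $[m,n]$. A set is \emph{stable} if $\Gal(\bar\Q/\Q)$ preserves it. For a finite stable subgroup $M$ of $E$, we let $G_M=\Gal(\Q(M)/\Q)\subset\Aut(M)$.

Let $R=\Z_2[\omega]$, where $\omega^2+\omega+1=0$, and let $\iota$ be the conjugation of $R$. Identifying $\Z_2^2$ with $R$ gives $M_2(\Z_2)=R\oplus R\iota$. Let $N(2^k)$ be the image of $R^\times\rtimes\langle\iota\rangle$ in $\GL_2(\Z/2^k\Z)$. It is the normalizer of $\langle\omega\rangle$. We consider the following conditions on $E$.
\begin{itemize}
\item[$\B{n}$] $E$ has a stable cyclic subgroup of order $n$.
\item[$\Sp{p}$] $E$ has a stable unordered pair of distinct subgroups of order $p$.
\item[$\Ns$] $G_{E[4]}$ is conjugate to a subgroup of $N(4)$.
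\end{itemize}
They correspond to the modular curves $X_0(n)$, $X_{\mathrm{s}}^+(p)$ and $X_{\mathrm{ns}}^+(4)$.

Recall that $\sqrt[3]{\Delta}\in\Q(E[3])$, and that $\Delta$ is a cube if and only if $G_{E[3]}$ is a $2$-group. In particular, $\Sp{3}$ implies that $j$ is a cube.

We use the following known results.

\begin{theorem}[\cite{Mazur78,Kenku}; see \cite{LR}]\label{isog}
If $E$ satisfies $\B{n}$, then $n\le19$ or $n\in\{21,25,27,37,43,67,163\}$, and all these values occur. If $n=15$ or $21$, then $-v_2(j)$ is a positive divisor of $n$. If $n=37$, then $j=-7\cdot11^3$ or $j=-7\cdot137^3\cdot2083^3$. The character of the stable subgroup of order $37$ has order dividing $12$ for the first value of $j$ and not for the second.
\end{theorem}

\begin{theorem}[\cite{Mazur77,Kamienny,KM,Parent}]\label{low}
There are no non-cuspidal points of degree $1$ on $X_1(11)$, of degree at most $2$ on $X_1(25)$, or of degree at most $3$ on $X_1(p)$ for a prime $p\ge17$.
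\end{theorem}

\begin{theorem}[\cite{Vukorepa}]\label{quad}
An elliptic curve over $\Q$ without complex multiplication has no cyclic isogeny of degree $14$, $35$, $39$ or $91$ over a quadratic field.
\end{theorem}

\begin{theorem}[\cite{DLNS}]\label{cubic}
The field $\Q(3^\infty)$ contains all quadratic fields, and $E(\Q(3^\infty))$ has no point of order $27$.
\end{theorem}

We say that a finite group has \emph{$D_4$-type} if all its squares are central and of order at most $2$. Equivalently, it has exponent dividing $4$ and nilpotency class at most $2$. Let $\D$ be the compositum of all Galois extensions of $\Q$ whose group has $D_4$-type.

\begin{theorem}[\cite{Daniels}]\label{dihedral}
The groups $E(\D)_{\tors}$ are exactly
\begin{gather*}
[n]\ \ (n=1,3,5,7,9,13,15),\quad [3,3],\quad [3,15],\quad [5,5],\\
[4,4n]\ \ (n=1,2,3,4,5,6,8),\quad [8,8n]\ \ (n=1,2,3,4),\\
[12,12],\quad [12,24],\quad [16,16].
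\end{gather*}
All of them except $[15]$, $[3,15]$ and $[12,24]$ occur for infinitely many $j$. The group $[12,24]$ occurs only for the CM invariant $j=8000$.
\end{theorem}

Finally, we record some $j$-maps. For $r=3,5,7,13$ the curve $X_0(r)$ has a coordinate $h$ with $j=j_r(h)$, where
\begin{gather*}
j_3=\frac{(h+27)(h+3)^3}{h},\qquad j_5=\frac{(h^2+10h+5)^3}{h},\\
j_7=\frac{(h^2+13h+49)(h^2+5h+1)^3}{h},\\
j_{13}=\frac{(h^2+5h+13)(h^4+7h^3+20h^2+19h+1)^3}{h}.
\end{gather*}
The $r$-isogenous curve has coordinate $c_r/h$, where $c_r=3^6,5^3,7^2,13$ respectively. If $j\in\Z[1/2]$, then $h=\pm2^ar^b$ with $a\in\Z$, $b\ge0$ and $r^b\mid c_r$. For any $h$, with $a=v_2(h)$, we have
\begin{equation}\label{val}
v_2(j)=-a \ \text{ if } a>0,\qquad v_2(j)=ra\ \text{ if } a<0,\qquad v_2(j)\ge0\ \text{ if } a=0.
\end{equation}
The $j$-map of $X_{\mathrm{s}}^+(7)$ is given in \cite{Zywina} as
\begin{equation}\label{s7}
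j=\frac{t(t+1)^3(t^2-5t+1)^3(t^2-5t+8)^3(t^4-5t^3+8t^2-7t+7)^3}{(t^3-4t^2+3t+1)^7},
\end{equation}
and that of $X_{\mathrm{ns}}^+(4)$ is given in \cite{DD} as
\begin{equation}\label{n4}
j=-4t^3(t+8).
\end{equation}
It follows that
\begin{equation}\label{n4val}
\Ns\quad\Longrightarrow\quad v_2(j)\ge2\ \text{ or }\ v_2(j)\equiv2\pmod4.
\end{equation}

\section{The Compositum of All Quartic Fields}\label{field}

\begin{lemma}\label{nec}
Let $L\subset F$ be a finite Galois extension of $\Q$ with group $G$.
\begin{enumerate}
\item The exponent of $G$ divides $12$. The $3$-subgroups of $G$ are elementary abelian, and its $2$-subgroups have $D_4$-type.
\item $G$ has a normal elementary abelian $2$-subgroup $V$ such that $G/V$ has a normal Sylow $3$-subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
These properties hold for every power of $S_4$, and they pass to subgroups and quotients.
\end{proof}

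\begin{lemma}\label{suf}
The field $F$ contains $\D$ and all fields of degree at most $4$. It also contains every Galois extension of $\Q$ whose group embeds in one of the following groups, where $P$ has $D_4$-type:
\begin{enumerate}
\item $S_4^n\times P$;
\item $A\rtimes P$, where $A$ is an elementary abelian $3$-group on which the squares of $P$ act trivially.
\end{enumerate}
\end{lemma}

\begin{proof}
A quadratic field lies in a biquadratic field. Let $k$ be a cubic field. Choose $\gamma\in k$ with valuations $1,0,0$ at the three primes above some completely split prime, and put $\beta=\gamma\,\mathrm{Norm}_{k/\Q}(\gamma)$. Then $\beta$ has square norm and is not a square in the Galois closure of $k$. So the Galois closure of $k(\sqrt\beta)$ has group $A_4$ or $S_4$, and $k\subset F$.

By \cite[Corollary 2.18]{MS}, $\D$ is generated by extensions with group $\Z/2\Z$, $\Z/4\Z$ or $D_4$. Hence $\D\subset F$, and (1) follows. In (2), $A$ is a direct sum of $P$-stable lines, so $A\rtimes P$ embeds in $S_3^n\times P$.
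\end{proof}

Two elliptic curves over $\Q$ with the same invariant become isomorphic over a field $\Q(\sqrt[4]{d})$ or $\Q(\sqrt d,\sqrt[3]{d})$. Therefore the isomorphism class of $T$ depends only on $j$.

For $k=2,3$ let $H_k\subset\GL_2(\Z/2^k\Z)$ be the preimage of $N(2^{k-1})$. Note that $H_2=\GL_2(\Z/4\Z)$.

\begin{lemma}\label{Hk}
There is a surjection $\pi:H_k\to S_4$ under which $N(2^k)$ is the preimage of a point stabilizer. It kills the scalars, and $\pi(g)$ is odd if and only if $g$ has order $2$ modulo $2$. Moreover, $H_k$ embeds in $S_4\times P$ for a group $P$ of $D_4$-type.
\end{lemma}

\begin{proof}
We have $H_k=W\rtimes N(2^k)$, where $W=1+2^{k-1}R\iota\simeq[2,2]$. The image $U$ of $1+2R$ centralizes $W$, so it is normal in $H_k$. The element $\omega$ acts non-trivially on $W$, so $H_k/U\simeq W\rtimes\GL_2(\F_2)\simeq S_4$. This defines $\pi$.

The normal subgroup $W\langle\omega\rangle$ meets $U$ trivially, and the quotient by it is $P=U\rtimes\langle\iota\rangle$. For $a\in R$ we have $(1+2a)^2=1+4(a+a^2)$, and $a+a^2$ is $0$ or $1$ modulo $2$. Also $(x\iota)^2=x\bar x$. So every square in $P$ is a scalar modulo $2^k$, and such scalars have order at most $2$.
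\end{proof}

\section{Rational Points on Some Modular Curves}\label{curves}

\subsection{Curves of level $21$.}
The next lemma is a version of the formal immersion argument of Mazur \cite{Mazur78} and Momose \cite{Momose}.

\begin{lemma}\label{int}
Suppose that $E$ satisfies $\B{p}$ or $\Sp{p}$ for each of $p=3$ and $p=7$. Then $j\in\Z[1/2]$, and either $j\in\Z$ or $-v_2(j)\in\{1,3,7,21\}$.
\end{lemma}

\begin{proof}
With the cusp $\infty$ as origin, $X=X_0(21)$ is an elliptic curve. The group $X(\Q)$ is finite and contains the cusps. The parameter of the formal group of its minimal model has a $q$-expansion $z(q)=\pm q+\cdots$ in $\Z[[q]]$.

For $p=3,7$ choose a stable set $\Sigma_p$ of one or two subgroups of order $p$. Let $H$ run over the groups $A+B$ with $A\in\Sigma_3$ and $B\in\Sigma_7$. Then $\sum_H(E,H)\in X(\Q)$.

Let $\ell$ be a prime with $v_\ell(j)<0$. Over $\bar\Q_\ell$ we identify $E$ with a Tate curve $\mathbb G_m/q^\Z$, where $v_\ell(q)=-v_\ell(j)$. Let $d(H)$ be the product of the $p\in\{3,7\}$ with $H[p]\ne\mu_p$. Then $H[d(H)]$ is generated by a unique root $q_H$ of $x^{d(H)}=q$. The Atkin--Lehner involution $w_{d(H)}$ takes $(E,H)$ to the point
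\[
P_H=(\mathbb G_m/q_H^\Z,\mu_{21}),
\]
which lies in the formal group and has parameter $z(q_H)$. Each $w_d$ acts on $X$ by $P\mapsto\epsilon_dP+w_d(\infty)$ with $\epsilon_d=\pm1$. Hence $P=\sum_H\epsilon_{d(H)}P_H$ lies in $X(\Q)$.

Let $d$ be the largest of the $d(H)$. The sum of the $q_H$ with $d(H)=d$ is one of them multiplied by $\prod_p(1+\zeta_p)$. Here $\zeta_p$ is a primitive $p$-th root of unity, and $p$ runs over the primes for which $\Sigma_p$ has two members different from $\mu_p$. This product is a unit. All other terms in the formal group sum have larger valuation, so the parameter of $P$ has valuation exactly $v_\ell(q)/d$.

Thus $P$ is a non-zero torsion point of a formal group over $\Z_\ell$. This is possible only if $\ell=2$ and the parameter has valuation $1$, that is, $v_2(q)=d$.
\end{proof}

\begin{prop}\label{21}
Suppose that $E$ does not have complex multiplication.
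\begin{enumerate}
\item If $E$ satisfies $\Sp{7}$, then $j\notin\Z$, and $E$ satisfies neither $\B{3}$ nor $\Sp{3}$.
\item If $E$ satisfies $\B{7}$, then it does not satisfy $\Sp{3}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Assume the statement fails. Then $j$ satisfies the conclusion of Lemma \ref{int}. In (\ref{s7}) write $t=u/v$ in lowest terms with $v>0$. If a prime $\ell$ divides $v$, then $v_\ell(j)=-7v_\ell(v)$. Hence $v\in\{1,2,8\}$.

Let $f=t^3-4t^2+3t+1$. We have $f(0)=1$, $f(-1)=-7$ and
\begin{gather*}
f\equiv7t\pmod{t^2-5t+1},\qquad f\equiv-7\pmod{t^2-5t+8},\\
t^4-5t^3+8t^2-7t+7\equiv t^2-5t+8\pmod f.
\end{gather*}
So any prime $\ell\ne7$ dividing the odd integer $v^3f(u/v)$ divides the denominator of $j$. Moreover $f(s-1)=s^3-7s^2+14s-7$ is Eisenstein at $7$. Therefore
\[
u^3-4u^2v+3uv^2+v^3\in\{\pm1,\pm7\}.
\]
Solving for $u$ when $v=1,2,8$ gives $t\in\{-1,0,1,2,3,\tfrac32,\tfrac52\}$. The integers give the CM invariants $0$, $-884736$, $54000$ and $-12288000$. The other two values give
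\[
j=3\cdot40205^3/2^7\qquad\text{and}\qquad j=3^3\cdot5\cdot7^5/2^7.
\]
These are not cubes, so $\Sp{3}$ fails.

If $\B{3}$ holds, then $j=j_3(h)$ with $h=\pm2^73^b$, by (\ref{val}). The function $j_3$ is negative for $h\le-2^7$ and increasing for $h\ge2^7$. The first invariant lies strictly between $j_3(2^73^4)$ and $j_3(2^73^5)$, and the second lies strictly between $0$ and $j_3(2^7)$. This is a contradiction.

(2) Assume that $E$ satisfies both conditions. So does the $7$-isogenous curve, and Lemma \ref{int} applies to both curves. Interchanging them if necessary, we have $j=j_7(h)$ with $h=\pm2^a7^b$, $a\ge0$ and $0\le b\le2$. By (\ref{val}) for the other curve, $7a\le21$. Since $j$ is a cube, $a\in\{0,3\}$ and $h+13+49/h$ is a cube.

The values $h=\pm7$ give the CM invariants $255^3$ and $-15^3$. For the remaining $h$, the values of $h+13+49/h$ are
\[
63,\ -37,\ \tfrac{217}{8},\ -\tfrac98,\ \tfrac{559}{8},\ -\tfrac{351}{8},\ \tfrac{3241}{8},\ -\tfrac{3033}{8},
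\]
and none of them is a cube.
\end{proof}

\subsection{The curves $X_{\mathrm{ns}}^+(4)\times_{X(1)}X_0(r)$.}
For $r=3,5,13$ let $X_r$ be the smooth projective model of
\[
j_r(h)=-4t^3(t+8).
\]
Fibre products of this kind are studied in \cite{DGJ}. We claim no novelty for the cases $r=3,5$, and include the short proof.

The map (\ref{n4}) has ramification $(4)$, $(3,1)$ and $(2,1,1)$ over $\infty$, $0$ and $1728$. It follows that $X_3$ and $X_5$ have genus $1$ and that $X_{13}$ has genus $3$. Each $X_r$ has two cusps. They are rational, and the involution $w=w_r$ interchanges them.

\begin{lemma}\label{rank}
The abelian varieties $\Jac(X_3)$, $\Jac(X_5)$ and $(1-w)\Jac(X_{13})$ have finitely many rational points.
\end{lemma}

\begin{proof}
We use the method of \cite{Chen,dSE}. Let $Y/\Q$ classify elliptic curves with a basis of the $4$-torsion and a subgroup of order $r$. The group $G=\GL_2(\Z/4\Z)$ acts on $Y$, commuting with $w_r$, and $X_r=Y/N(4)$. By Lemma \ref{Hk}, $\Q[G/N(4)]=\Q\oplus\rho$, where $\rho$ is the standard representation of $S_4$.

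Let $N'\subset G$ be the group of monomial matrices. Modulo scalars it is generated by two commuting involutions, and $\pi$ sends one of them to a transposition. So $\pi(N')$ is intransitive, and $\rho$ occurs in $\Q[G/N']$. Hence $\Jac(X_r)$ is an isogeny factor of the Jacobian of $Y/N'\simeq X_0(16r)/w_{16}$, compatibly with $w_r$.

Consider weight $2$ newforms $g$ with trivial character. By \cite{LMFDB}, $L(g,1)\ne0$ if the level of $g$ divides $48$, $80$ or $104$. The same holds if $g$ has level $208$ and $w_{208}\,g=-g$. The lemma follows from the theorem of Kolyvagin and Logach\"ev \cite{KL}.
\end{proof}

\begin{prop}\label{35}
Suppose that $E$ satisfies $\Ns$ and does not have complex multiplication.
\begin{enumerate}
\item If $E$ satisfies $\B{3}$, then $(h,j)=(-36,\,-33^3/2^2)$ or $(-81/4,\,3^2\cdot23^3/2^6)$.
\item If $E$ satisfies $\B{5}$, then $(h,j)=(-20,\,-5^2\cdot41^3/2^2)$ or $(-25/4,\,5\cdot59^3/2^{10})$.
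\end{enumerate}
All four cases occur. In each of them the stable subgroup of order $3$, respectively $5$, is unique.
\end{prop}

\begin{proof}
By Lemma \ref{rank}, $X_3(\Q)$ injects into $X_3(\F_5)$ and $X_5(\Q)$ injects into $X_5(\F_3)$.

Over $\F_5$, the values $h=\pm1$ give $j_3=2$, which forces $t=3$. Above $h=-27$ there are two points, with $t=0$ and $t=-8$. Above $h=-3$ there is one point with $t=-8$. There are also three branches at $t=0$, and exactly one of them is rational because cubing is bijective on $\F_5$. With the cusps, $\#X_3(\F_5)=8$. So $X_3(\Q)$ consists of the cusps and the six points $(h,t)$ given by
\[
(-27,0),\ (-27,-8),\ (-3,-8),\ (-243,40),\ (-36,\tfrac{11}{2}),\ (-\tfrac{81}{4},-\tfrac{23}{4}).
\]
The first four are CM points.

Over $\F_3$, the values $h=\pm1$ give $j_5=1$, which forces $t=2$. So $\#X_5(\F_3)=4$, and $X_5(\Q)$ consists of the cusps and the points $(-20,-\tfrac{41}{2})$ and $(-\tfrac{25}{4},-\tfrac{59}{8})$.

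The uniqueness holds because in each case $j$ determines $h$.
\end{proof}

\begin{prop}\label{13}
No elliptic curve over $\Q$ satisfies both $\Ns$ and $\B{13}$.
\end{prop}

\begin{proof}
Let $x$ be a non-cuspidal rational point of $X=X_{13}$. We first show that $j(x)\in\Z[1/2]$.

By \cite{DR}, the modular model of $X$ over $\Z[1/2]$ is smooth away from $13$. Its fibre at $13$ consists of two rational curves crossing at the supersingular points, and there are four crossings because the genus is $3$. So the model is stable, and the cusps lie in its smooth locus.

The involution $w$ has a fixed point in characteristic $0$. Indeed, on a curve with complex multiplication by $\Z[\sqrt{-13}]$, the endomorphism $\sqrt{-13}$ acts on the $4$-torsion by a matrix which has scalar square and is non-trivial modulo $2$. Its image under $\pi$ is a transposition, so it fixes a coset of $N(4)$. Therefore $X/w$ has genus at most $1$.

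Suppose that $v_\ell(j(x))<0$ for an odd prime $\ell$. Then $x$ has the same reduction modulo $\ell$ as a cusp $c$. The class $(1-w)(x-c)$ is torsion by Lemma \ref{rank}, and it reduces to zero in the N\'eron model over $\Z_\ell$. As $\ell$ is odd, it is zero \cite[Appendix]{Katz}. Thus $x+wc$ and $wx+c$ are linearly equivalent. They are distinct divisors, so $X$ is hyperelliptic, and its hyperelliptic involution $\tau$ satisfies $\tau w(c)=x$.

The automorphism $\tau w$ is a non-trivial involution. Since $\tau$ acts as $-1$ on differentials, $X/\tau w$ has genus at least $2$, and so $\tau w$ has no fixed point in characteristic $0$. On the other hand, $\tau w$ extends to the stable model and fixes the reduction of $c$. The fixed locus of an involution of a smooth $\Z_\ell$-scheme is smooth for odd $\ell$, so this fixed point lifts. This contradiction shows that $j(x)\in\Z[1/2]$.

Replacing $x$ by $wx$ if necessary, we may now assume that $h=\pm2^a$. By (\ref{val}) and (\ref{n4val}), $a=0$ or $a\equiv2\pmod4$. Put $\phi(t)=-4t^3(t+8)$. We have $h\ne1$, because $j_{13}(1)=19\cdot48^3$ while $\phi\le1728$ on the real line. For every odd prime $\ell$, the reduction of $j$ is a value of $\phi$ on $\F_\ell$. We use four primes.
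\begin{enumerate}
\item Modulo $5$ we have $j_{13}(-1)=1$, which is not a value of $\phi$. Hence $h=-4\cdot16^k$ for some $k\in\Z$.
\item Modulo $17$ we have $j_{13}(-4)=16$, which is not a value of $\phi$. Hence $k$ is odd.
\item Modulo $13$, the cases $k\equiv0,1\pmod3$ give $j=1,6$, which are not values of $\phi$. Hence $k\equiv5\pmod6$.
\item Modulo $241$ we have $16^6=1$, so $h=-1/4$ and $j=15$. With $t=2s$, the equation $\phi(t)=15$ becomes $s^4+4s^3+4=0$.
\end{enumerate}
Now
\[
s^4+4s^3+4\equiv(s^2+2s+168)^2-99(s+18)^2\pmod{241}.
\]
The number $99$ is not a square modulo $241$, and $s=-18$ is not a root of $s^2+2s+168$. So the last equation has no solution, and $x$ does not exist.
\end{proof}

\subsection{A curve of level $18$.}

\begin{lemma}\label{18}
If $E$ satisfies $\B{2}$ and $j=j_3(h)$ with $h$ a rational cube, then $j=0$ or $j=54000$.
\end{lemma}

\begin{proof}
The covering $X_0(6)\to X_0(3)$ is given by $h=x(x+9)^2/(x+8)$. So $(x+8)(x+9)/x=u^3$ with $x\in\Q$ and $u\in\Q^\times$. The discriminant of this quadratic equation in $x$ is a square:
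\[
y^2=u^6-34u^3+1.
\]
If $u\ne-1$, then $\xi=-9u/(u+1)^2$ and $\eta=9y/(u+1)^3$ satisfy
\[
\eta^2=4\xi^3+9(\xi+3)^2.
\]
This elliptic curve has conductor $54$ and exactly three rational points \cite{LMFDB}. Its affine rational points have $\xi=0$, which is impossible here. Hence $u=-1$, so $x\in\{-6,-12\}$ and $h=\mp27$.
\end{proof}

\section{Odd Torsion}\label{odd}

\begin{prop}\label{primary}
We have $T_p=0$ for $p\notin\{2,3,5,7,13,37\}$. Moreover:
\begin{enumerate}
\item $T_3=E[9]$ under $\Sp{3}$, and $E[3]\subset T_3\subset E[9]$ under $\B{3}$. If neither holds, then $T_3=0$.
\item $T_5\simeq(\Z/5\Z)^k$, where $k\le2$ is the number of stable subgroups of order $5$.
\item $T_7=E[7]$ under $\Sp{7}$. Otherwise $T_7\simeq[7]$ if $\B{7}$ holds and $T_7=0$ if it does not.
\item $T_{13}\simeq[13]$ under $\B{13}$, and $T_{13}=0$ otherwise.
\item $T_{37}\simeq[37]$ if $j=-7\cdot11^3$, and $T_{37}=0$ otherwise.
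\end{enumerate}
\end{prop}

\begin{proof}
The stated subgroups are defined over $F$ by Lemma \ref{suf}(2). That lemma applies to cyclic groups of order dividing $12$ and to the Borel subgroup $[3]\rtimes[2,2]$ of $\GL_2(\F_3)$. It also applies to the monomial group $[3,3]\rtimes D_4$ of $\GL_2(\F_7)$, and to the preimage $M_2(\F_3)\rtimes D_4$ in $\GL_2(\Z/9\Z)$ of the monomial group of $\GL_2(\F_3)$. In the last two cases the squares in $D_4$ are $\pm1$.

We now show that there are no further points. Let $p$ be odd. Note that $T_p$ is stable, since $F/\Q$ is Galois.

Suppose that $T[p]$ has order $p$. Then $\B{p}$ holds, with a character of order dividing $\gcd(12,p-1)$. For $p=11$ this gives a rational point on $X_1(11)$. For $p=17,19,43,67,163$ it gives a point of degree at most $3$ on $X_1(p)$. By Theorems \ref{isog} and \ref{low}, either $p\in\{3,5,7,13\}$, or $p=37$ and $j=-7\cdot11^3$.

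Suppose that $E[p]\subset T$, and let $G=G_{E[p]}$. The Weil pairing gives $p-1\mid12$. The projective image of $G$ is not $A_4$ or $S_4$. Otherwise, take $V$ as in Lemma \ref{nec} and an element $c\in G$ of order $3$ that is not scalar. The commutator group $[V,c]$ would be an elementary abelian $2$-subgroup of $\SL_2(\F_p)$ mapping onto the Klein four-group, whereas $\SL_2(\F_p)$ has only one involution.

By Dickson's classification, either $p=3$ and $G$ lies in a Borel subgroup, or $G$ normalizes a Cartan subgroup $C$. In the second case there are two possibilities.
\begin{itemize}
\item If $G\subset C$, then $G$ preserves both eigenlines of complex conjugation. An isogenous curve then satisfies $\B{p^2}$, so $p\le5$.
\item If $G\not\subset C$, then $G$ is generated by its elements $g\notin C$. These satisfy $g^2=-\det g$, so $(\det g)^6=1$. Hence $p=3$ or $7$. If $C$ is split, then $\Sp{p}$ holds. If $C$ is non-split, then $G\cap C$ has exponent dividing $12$ in a cyclic group of order $8$ or $48$, so its projective image has order at most $2$. The projective image of $G$ is then abelian. So $G$ permutes the eigenlines of complex conjugation, and again $\Sp{p}$ holds.
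\end{itemize}

Next let $p\ge5$, and suppose that $M=T[p^2]$ has exponent $p^2$. As $\mu_{p^2}\not\subset F$, we have $M\simeq[p^2]$ or $[p,p^2]$. The group $G_M$ has order prime to $p$, so it acts faithfully on $pM\oplus M[p]/pM$ and is abelian of exponent dividing $p-1$. Decomposing $M$ into eigenspaces gives a stable cyclic subgroup of order $p^2$. Then $p=5$ by Theorem \ref{isog}, and the character has order dividing $4$. This gives a point of degree at most $2$ on $X_1(25)$, contrary to Theorem \ref{low}.

It remains to show that $T_3\subset E[9]$. If $E[3]$ is irreducible, then every finite stable $3$-subgroup is some $E[3^k]$, and $\mu_{27}\not\subset F$. If $\B{3}$ holds, let $M=T[27]$. Then $G_M=A\rtimes P$, where $A$ is a $3$-group and $P\subset[2,2]$. By Lemma \ref{nec}, $A$ is elementary abelian, so $G_M$ embeds in a power of $S_3$. Thus $\Q(M)\subset\Q(3^\infty)$, and Theorem \ref{cubic} applies.
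\end{proof}

\begin{lemma}\label{nine}
Suppose that $E$ satisfies $\B{3}$, does not have complex multiplication, and has $T_3\ne E[3]$. Then there is a stable subgroup $C$ of order $3$, with coordinate $h$ on $X_0(3)$, for which one of the following holds:
\begin{enumerate}
\item $E$ or $E/C$ has two stable subgroups of order $3$;
\item $h$ is a cube.
\end{enumerate}
\end{lemma}

\begin{proof}
The non-zero stable group $3T[9]$ contains a stable subgroup $C$ of order $3$. Put $E'=E/C$ and $M=\{P:3P\in C\}$. Then $M\subset T$ and $M/C=E'[3]$. Choose a basis $P_1,P_2$ of $M$ with orders $9,3$. The Sylow $3$-subgroup of $\Aut(M)$ is normal and consists of the maps
\[
P_1\mapsto(1+3a)P_1+cP_2,\qquad P_2\mapsto3bP_1+P_2\qquad(a,b,c\in\F_3).
\]
Such a map acts on $E[3]$ through $b$ and on $E'[3]$ through $c$. Two of them commute only if their vectors $(b,c)$ are linearly dependent. By Lemma \ref{nec}, $9$ does not divide the degree of $\Q(E[3],E'[3])$.

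Therefore the discriminants of $E$ and $E'$ generate a group of order at most $3$ modulo cubes. By the formula for $j_3$, their classes are $h/(h+27)$ and $1/(h+27)$. If one of the discriminants is a cube, then the corresponding mod $3$ image is a reducible $2$-group, and (1) holds. Otherwise $h$ or $h(h+27)$ is a cube. The curve $h(h+27)=z^3$ is isomorphic to $y^2+y=x^3$, and its affine rational points have $h=0$ or $-27$. These give a cusp and $j=0$, so (2) holds.
\end{proof}

\begin{prop}\label{oddlist}
If $E$ does not have complex multiplication, then the odd part of $T$ is one of
\begin{gather*}
[1],\quad[5],\quad[7],\quad[13],\quad[37],\quad[5,5],\quad[7,7],\\
[3,3],\quad[3,9],\quad[9,9],\quad[3,15],\quad[3,21],\quad[9,45].
\end{gather*}
It is $[3,15]$ under $\B{15}$ and $[3,21]$ under $\B{21}$.
\end{prop}

\begin{proof}
By Proposition \ref{primary}, we may assume that two odd primes divide $\#T$.

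Under $\Sp{p}$, the curve has a $p$-isogeny over a field of degree at most $2$. So by Theorem \ref{quad}, $\Sp{7}$ excludes $\B{5}$ and $\B{13}$, and $\Sp{3}$ excludes $\B{13}$. By Proposition \ref{21}, $\Sp{7}$ excludes $\B{3}$, $\Sp{3}$ and $\B{37}$, and $\Sp{3}$ excludes $\B{7}$. Also $\Sp{3}$ excludes $\B{37}$, because the two invariants in Theorem \ref{isog} are not cubes.

By Theorem \ref{isog}, exactly two odd primes occur, and $E$ satisfies $\B{15}$, or $\B{21}$, or both $\Sp{3}$ and $\B{5}$. In each case $E(\D)$ has a point of order $3$. If $T_5=E[5]$, then $E[5]\subset E(\D)$, contrary to Theorem \ref{dihedral}. So the third case gives $[9,45]$.

In the first two cases, suppose that $T_3\ne E[3]$ and apply Lemma \ref{nine}. Alternative (1) gives an isogenous curve with $\B{45}$ or $\B{63}$. Under alternative (2), $v_2(h)$ is a multiple of $3$, and it is non-zero because $v_2(j)<0$. By (\ref{val}), the invariant of $E$ or of $E/C$ then has $2$-adic valuation divisible by $9$. Both conclusions contradict Theorem \ref{isog}.
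\end{proof}

\section{Two-Power Torsion}\label{even}

\begin{prop}\label{two}
We always have $E[4]\subset T$, and $\Ns$ implies $E[8]\subset T$. Moreover:
\begin{enumerate}
\item If $E$ satisfies $\B{2}$, then $T_2$ is the $2$-primary part of $E(\D)_{\tors}$.
\item If $E$ does not satisfy $\B{2}$, then $T_2=E[8]$ when $\Ns$ holds and $T_2=E[4]$ otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
The first sentence follows from Lemmas \ref{Hk} and \ref{suf}. Under $\B{2}$, every $G_{E[2^k]}$ is a $2$-group, so (1) follows from Lemmas \ref{nec} and \ref{suf}.

Now let $E[2]$ be irreducible. Every finite stable $2$-subgroup is then some $E[2^k]$. Suppose that $E[2^k]\subset T$ with $k\in\{3,4\}$, and let $G=G_{E[2^k]}$. After conjugation, $\langle\omega\rangle$ is a Sylow $3$-subgroup of $G$.

Take $V$ as in Lemma \ref{nec}. Let $V'=[V,\omega]$ be the commutator group, and put $G_0=G\cap N(2^k)$. Since $V\langle\omega\rangle$ is normal in $G$, the Frattini argument gives $G=VG_0$. The group $V$ is the product of $V'$ and the centralizer of $\omega$ in $V$, so $G=V'G_0$.

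An element $g\in V'$ satisfies $g^2=1$ and $\det g=1$. Hence $g=g^{-1}=\operatorname{tr}(g)-g$, and $g$ is scalar modulo $2^{k-1}$. So $G$ reduces into $N(2^{k-1})$. For $k=3$ this is condition $\Ns$.

Suppose that $k=4$. Complex conjugation has trace $0$ and determinant $-1$. A unit of $R/8R$ with trace $0$ has the form $a\sqrt{-3}$, and its norm is $3$. So $G_0$ is not contained in $(R/16R)^\times$, and it is generated by its elements of the form $g=x\iota$. These satisfy $g^2=-\det g$. As $g^{12}=1$, we get $(\det g)^2=1$ in $(\Z/16\Z)^\times$. But $\det G_0=\det G=(\Z/16\Z)^\times$, which is a contradiction.
\end{proof}

\section{$E$ has Complex Multiplication}\label{cm}

\begin{prop}\label{cmlist}
Suppose that $E$ has complex multiplication by the order $\OO$ of discriminant $D$. Then $T$ is given by the following table.
\[
\begin{array}{l|l||l|l}
D&T&D&T\\ \hline
-3,\,-12&[504,504]&-11&[72,72]\\
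-27&[168,504]&-19&[56,56]\\
-7,\,-28&[8,56]&-16&[4,8]\\
-8&[36,72]&-4,\,-43,\,-67,\,-163&[8,8]
\end{array}
\]
\end{prop}

\begin{proof}
The group $T$ is finite by Propositions \ref{primary} and \ref{two}. Fix a multiple $n$ of $2\cdot3\cdot5\cdot7\cdot13\cdot37\cdot\#T$, and let $K=\OO\otimes\Q$. The image of $\Gal(\bar\Q/K)$ in $(\OO/n\OO)^\times$ generates this group together with $\OO^\times$; see \cite{BC}. Replace $E$ by its twist of order $\#\OO^\times$ by a large prime. This does not change $T$, and it makes the image equal to $(\OO/n\OO)^\times$.

Since $K\subset F$, each $T_p$ is an $\OO$-module. The finite stable $\OO$-submodules of $E[p^\infty]$ are the groups $E[\m]$, where $\m$ is an ideal of finite index in $\OO_p=\OO\otimes\Z_p$ that is invariant under conjugation. As an abelian group, $E[\m]\simeq\OO_p/\m$. The Galois group acts on it through the group generated by $\OO_p^\times$ and complex conjugation $c$, and it has this whole group as image when $n\in\m$.

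\emph{Odd primes.} The primes $5$, $13$ and $37$ are unramified in $\OO$. For them there is no stable line, so $T_p=0$ by Proposition \ref{primary}.

Let $p\in\{3,7\}$. If $p$ is inert, then $E[p]$ is irreducible and $G_{E[p]}$ has an element of order $8$, so $T_p=0$. If $p$ splits, then $\Sp{p}$ holds. The prime $3$ splits for $D=-8,-11$, and the prime $7$ splits for $D=-3,-12,-19,-27$. For $D=-7,-28$, condition $\B{7}$ holds and $G_{E[7]}$ has an element of order $7$, so $T_7\simeq[7]$.

For $D=-3,-12,-27$, Lemmas \ref{nec} and \ref{suf} give $T_3=E[\m]$, where $\m$ is generated by the elements $x^3-1$ with $x$ a principal unit of $\OO_3$. This ideal is $9\OO_3$ for $D=-3,-12$, and it is $(9,3\sqrt{-27})$ for $D=-27$. So $T_3\simeq[9,9]$ and $T_3\simeq[3,9]$ respectively.

\emph{The prime $2$.} If $D\equiv5\pmod8$, then $E[2]$ is irreducible and $\Ns$ holds, so $T_2=E[8]$. Otherwise $\OO_2^\times$ is a pro-$2$ group. Since $(xc)^2=x\bar x$, the $D_4$-type condition gives $T_2=E[\m]$, where $\m$ is generated by
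\[
x^4-1,\qquad x^2-\bar x^2,\qquad(x\bar x)^2-1\qquad(x\in\OO_2^\times).
\]
This ideal is $8\OO_2$ for $D=-4,-7,-12,-28$, and then $T_2\simeq[8,8]$. It is $4\sqrt{-2}\,\OO_2$ for $D=-8$ and $8\Z_2[i]$ for $D=-16$, and then $T_2\simeq[4,8]$.
\end{proof}

\section{Main Result}\label{result}

\begin{theorem}\label{main}
Let $E$ be an elliptic curve over $\Q$ and let $F$ be the compositum of all quartic number fields. Then $E(F)_{\tors}$ is isomorphic to one of the groups
\begin{align*}
&\Z/4\Z\oplus\Z/4N\Z && (N=1,2,4,5,7,8,13,37)\\
&\Z/8\Z\oplus\Z/8N\Z && (N=1,2,4,5,7)\\
&\Z/12\Z\oplus\Z/12N\Z && (N=1,2,3,5,7)\\
&\Z/36\Z\oplus\Z/36N\Z && (N=1,2,5)\\
&\Z/N\Z\oplus\Z/N\Z && (N=16,20,24,28,56,72,504)
\end{align*}
or to $\Z/168\Z\oplus\Z/504\Z$. Each of these $29$ groups occurs.
\end{theorem}

\begin{proof}
The groups in Proposition \ref{cmlist} are on the list, so assume that $E$ does not have complex multiplication. There are three cases.

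\emph{Neither $\B{2}$ nor $\Ns$ holds.} Then $T_2=E[4]$. The thirteen groups of Proposition \ref{oddlist} give
\begin{gather*}
[4,4],\ [4,20],\ [4,28],\ [4,52],\ [4,148],\ [20,20],\ [28,28],\\
[12,12],\ [12,36],\ [36,36],\ [12,60],\ [12,84],\ [36,180].
\end{gather*}

\emph{$\Ns$ holds and $\B{2}$ does not.} Then $T_2=E[8]$. We have $T_{13}=0$ by Proposition \ref{13}. By (\ref{n4val}) and Theorem \ref{isog}, $E$ satisfies none of $\B{15}$, $\B{21}$ and $\B{37}$.

If $\B{5}$ holds, then Proposition \ref{35} shows that $T_5\simeq[5]$ and that $j$ is not a cube. So the odd part of $T$ is $[5]$. If $\B{3}$ holds, then Proposition \ref{35} applies to $E$ and to the $3$-isogenous curve, and it excludes both alternatives of Lemma \ref{nine}. So the odd part is $[3,3]$. The remaining possibilities for the odd part are $[1]$, $[7]$, $[7,7]$ and $[9,9]$. We obtain
\[
[8,40],\ [24,24],\ [8,8],\ [8,56],\ [56,56],\ [72,72].
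\]

\emph{$\B{2}$ holds.} By Theorems \ref{isog} and \ref{quad}, $T_7=T_{13}=T_{37}=0$. By Propositions \ref{primary} and \ref{two}, the groups $T$ and $E(\D)_{\tors}$ have the same $2$-part and the same $5$-part. Also $T_3\ne0$ if and only if $E(\D)$ has a point of order $3$. So if $T_3=0$, then $T=E(\D)_{\tors}$, and Theorem \ref{dihedral} gives
\begin{equation}\label{twogroups}
[4,4],\ [4,8],\ [4,16],\ [4,32],\ [4,20],\ [8,8],\ [8,16],\ [8,32],\ [16,16].
\end{equation}
If $T_3\ne0$, the same theorem gives $T_5=0$ and $T_2\simeq[4,4]$, $[4,8]$ or $[8,8]$. For $T_3=E[3]$ we obtain $[12,12]$, $[12,24]$ or $[24,24]$.

Suppose that $T_3$ is larger than $E[3]$. By Proposition \ref{primary} and Lemmas \ref{nine} and \ref{18}, either $E$ or a $3$-isogenous curve satisfies $\Sp{3}$. That curve has its full $12$-torsion over $\D$. It does not have complex multiplication, so its torsion over $\D$ is $[12,12]$. An isogeny of degree $3$ preserves $T_2$, so $T_2\simeq[4,4]$. Hence $T\simeq[12,36]$ or $[36,36]$.

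It remains to show that every group occurs.
\begin{itemize}
\item Proposition \ref{cmlist} gives $[8,56]$, $[56,56]$, $[36,72]$, $[72,72]$, $[168,504]$ and $[504,504]$.
\item By Theorem \ref{dihedral}, each group in (\ref{twogroups}) is $E(\D)_{\tors}$ for a curve without complex multiplication, and so are $[4,12]$, $[4,24]$, $[8,24]$ and $[12,12]$. By the last case above, these curves give the groups in (\ref{twogroups}) together with $[12,24]$, $[24,24]$ and $[36,36]$.
\item A curve with $E(\D)_{\tors}\simeq[3,15]$ satisfies $\Sp{3}$ and $\B{5}$, so it gives $[36,180]$.
\item Curves with $\B{15}$ and $\B{21}$ give $[12,60]$ and $[12,84]$.
\item The invariants $-7\cdot11^3$ and $5\cdot59^3/2^{10}$ give $[4,148]$ and $[8,40]$.
\end{itemize}
For the remaining groups, consider the curves
\[
X_0(7),\quad X_0(13),\quad X_{\mathrm{s}}(5),\quad X_{\mathrm{s}}^+(7),\quad X_0(3),\quad X_0(9),
\]
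where $X_{\mathrm{s}}(5)$ classifies ordered pairs of distinct subgroups of order $5$. Each is isomorphic to $\mathbb P^1_\Q$. By Hilbert's irreducibility theorem, each has a non-CM rational point whose Galois image modulo $4\cdot9\cdot5\cdot7\cdot13\cdot37$ is, up to $\pm1$, the full preimage of the group defining the curve. On $X_0(3)$ we may also require that $h$ is not a cube.

For such points $T_2=E[4]$. By Proposition \ref{primary} and Lemma \ref{nine}, the first five give $[4,28]$, $[4,52]$, $[20,20]$, $[28,28]$ and $[12,12]$. On $X_0(9)$, the curve $E$ is $3$-isogenous to one with $\Sp{3}$, so $T_3$ has a point of order $9$. But $G_{E[9]}$ has an element of order $9$, so $T_3\ne E[9]$. This gives $[12,36]$.
\end{proof}

\begin{remark}
The proof does not require the rational points on $X_{\mathrm{ns}}^+(4)\times_{X(1)}X$ for $X=X_0(7)$, $X_{\mathrm{s}}^+(7)$ or $X_{\mathrm{s}}^+(3)$, because the corresponding groups $[8,56]$, $[56,56]$ and $[72,72]$ are realized by CM curves. We have not listed all the $j$-invariants that give these three groups.
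\end{remark}

\begin{thebibliography}{99}

\bibitem{BC} A. Bourdon and P. L. Clark, \emph{Torsion points and Galois representations on CM elliptic curves}, Pacific J. Math. 305 (2020).

\bibitem{Chen} I. Chen, \emph{The Jacobians of non-split Cartan modular curves}, Proc. London Math. Soc. 77 (1998).

\bibitem{Daniels} H. B. Daniels, \emph{Torsion subgroups of rational elliptic curves over the compositum of all $D_4$ extensions of the rational numbers}, J. Algebra 509 (2018); corrigendum, J. Algebra 575 (2021).

\bibitem{DDH} H. B. Daniels, M. Derickx and J. Hatley, \emph{Groups of generalized $G$-type and applications to torsion subgroups of rational elliptic curves over infinite extensions of $\Q$}, Trans. London Math. Soc. 6 (2019).

\bibitem{DGJ} H. B. Daniels and E. Gonz\'alez-Jim\'enez, \emph{Serre's constant of elliptic curves over the rationals}, Exp. Math. 31 (2022).

\bibitem{DLNS} H. B. Daniels, \'A. Lozano-Robledo, F. Najman and A. V. Sutherland, \emph{Torsion subgroups of rational elliptic curves over the compositum of all cubic fields}, Math. Comp. 87 (2018).

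\bibitem{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. 349, Springer, 1973.

\bibitem{dSE} B. de Smit and B. Edixhoven, \emph{Sur un r\'esultat d'Imin Chen}, Math. Res. Lett. 7 (2000).

\bibitem{DD} T. Dokchitser and V. Dokchitser, \emph{Surjectivity of mod $2^n$ representations of elliptic curves}, Math. Z. 272 (2012).

\bibitem{Fujita} Y. Fujita, \emph{Torsion subgroups of elliptic curves in elementary abelian $2$-extensions of $\Q$}, J. Number Theory 114 (2005).

\bibitem{Kamienny} S. Kamienny, \emph{Torsion points on elliptic curves and $q$-coefficients of modular forms}, Invent. Math. 109 (1992).

\bibitem{Katz} N. M. Katz, \emph{Galois properties of torsion points on abelian varieties}, Invent. Math. 62 (1981).

\bibitem{Kenku} M. A. Kenku, \emph{On the number of $\Q$-isomorphism classes of elliptic curves in each $\Q$-isogeny class}, J. Number Theory 15 (1982).

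\bibitem{KM} M. A. Kenku and F. Momose, \emph{Torsion points on elliptic curves defined over quadratic fields}, Nagoya Math. J. 109 (1988).

\bibitem{KL} V. A. Kolyvagin and D. Yu. Logach\"ev, \emph{Finiteness of the Shafarevich--Tate group and the group of rational points for some modular abelian varieties}, Algebra i Analiz 1 (1989).

\bibitem{LL} M. Laska and M. Lorenz, \emph{Rational points on elliptic curves over $\Q$ in elementary abelian $2$-extensions of $\Q$}, J. Reine Angew. Math. 355 (1985).

\bibitem{LMFDB} The LMFDB Collaboration, \emph{The $L$-functions and modular forms database}, \url{https://www.lmfdb.org}.

\bibitem{LR} \'A. Lozano-Robledo, \emph{On the field of definition of $p$-torsion points on elliptic curves over the rationals}, Math. Ann. 357 (2013).

\bibitem{Mazur77} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977).

\bibitem{Mazur78} B. Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. 44 (1978).

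\bibitem{MS} J. Min\'a\v{c} and M. Spira, \emph{Witt rings and Galois groups}, Ann. of Math. 144 (1996).

\bibitem{Momose} F. Momose, \emph{Rational points on the modular curves $X_{\mathrm{split}}(p)$}, Compositio Math. 52 (1984).

\bibitem{Parent} P. Parent, \emph{No $17$-torsion on elliptic curves over cubic number fields}, J. Th\'eor. Nombres Bordeaux 15 (2003).

\bibitem{Vukorepa} B. Vukorepa, \emph{Isogenies over quadratic fields of elliptic curves with rational $j$-invariant}, arXiv preprint, 2022.

\bibitem{Zywina} D. Zywina, \emph{On the possible images of the mod $\ell$ representations associated to elliptic curves over $\Q$}, arXiv:1508.07660.

\end{thebibliography}

\end{document}
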